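# A short proof of the scattering-map theorem for two coupled piecewise-smooth oscillators

Claude

*Autonomous unpublished manuscript*

## 1. Known results and what is new

Consider the Hamiltonian
$$H_\varepsilon=U(u,v)+X(x,y)+\varepsilon h(u,v,x,y,s),\qquad U=\tfrac{v^2}2+V(u),\quad X=\tfrac{y^2}2+Y(x),$$
where $V$ and $Y$ have a corner at $0$ and $h$ is periodic in the time $s$. The vector field jumps across $u=0$ and $x=0$. Granados, Hogan and Seara [GHS] obtained three results:

- the normally hyperbolic manifolds persist, together with their stable and unstable manifolds (Proposition 4.1);
- simple zeros of a Melnikov function give transverse heteroclinic intersections (Proposition 5.1);
- the resulting scattering map changes $U$ by an explicit first-order term plus $O(\varepsilon^{1+\rho})$ (Proposition 5.2).

For smooth systems such results are due to Delshams, de la Llave and Seara [DLS06, DLS08]; see also [GLM]. For the piecewise-smooth system I know of no proof other than that of [GHS].

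That proof applies the smooth theory to an impact map. To return to the flow, it compares the impact sequences of pairs of orbits. It needs Gronwall estimates when the two orbits are on the same side of $u=0$, and separate estimates when they are not. A second such comparison, over times of order $\log(1/\varepsilon)$, gives the energy formula.

**The new proof.** The change of variables
$$\Psi_\varepsilon(\Phi_0^t\,p)=\Phi^t_{\varepsilon\chi(t)}\,p,\qquad p\in\{u=0\},$$
where $\Phi$ is the flow and $\chi$ is a bump function, removes the perturbation near $u=0$. In energy–angle variables the flow is then smooth, also in $\varepsilon$. Fenichel's theorem applies to the flow itself, and one dominated-convergence argument gives both Melnikov integrals. No impact map, impact sequence, Gronwall estimate or logarithmic time scale is needed.

The conclusions are also stronger. The error in the energy formula is $O(\varepsilon^2)$, and the scattering map is bi-Lipschitz. The cited inputs are the two classical smooth theorems that [GHS] also use: Fenichel's theorem and Moser's twist theorem.

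**A correction.** Proposition 5.2 of [GHS] ends with a formula for infinite-time averages of $U$. That formula is false at some resonances. I give a counterexample, prove a finite-time version at every energy, and prove the infinite-time formula at every Diophantine energy with twist.

**Borrowed ideas.** Smoothing a single hybrid flow by gluing flow boxes is known [SJLS; BRS, Theorem 3]. What is needed here is an explicit near-identity version with control in $\varepsilon$. Integrating $\{f,h\}$ along asymptotic orbits is the usual Melnikov argument. Averaging before applying the small twist theorem is also standard [Ort].

## 2. Statements

Let $V,Y$ be continuous, vanish at $0$, and agree on each closed half-line with functions $V^\pm,Y^\pm\in C^\infty(\mathbb R)$. Put $X^\pm=y^2/2+Y^\pm$. Let $h$ be $C^\infty$, with $s\in\mathbb T_T=\mathbb R/T\mathbb Z$. Conditions C.1–C.4 of [GHS] give the following.

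- $X$ has saddles $Q^\pm$ in $\pm x>0$, with positive eigenvalues $\lambda^\pm$. They are joined by an orbit $\sigma(t)$ in $y>0$, with $\sigma(\pm\infty)=Q^\pm$ and $\sigma(0)=(0,y_h)$.
- For $0<c<\bar c$, the orbit of $U$ through $(0,\sqrt{2c})$ is periodic and surrounds the origin. Call its period $\alpha(c)$.

The lower connection, the mirror image of $\sigma$, is treated identically.

Write $\phi^t_\varepsilon$ for the flow with $\dot s=1$, continued through transversal crossings. Between crossings, $\dot f=\varepsilon\{f,h\}$ for $f=U,X$.

**Coordinates.** Give the coordinates $(\theta,c)$, with $\theta\in\mathbb T=\mathbb R/\mathbb Z$, to the point reached from $(0,\sqrt{2c})$ in time $\theta\alpha(c)$ under the flow of $U$. This chart is a smooth diffeomorphism on each closed side of $\Sigma=\{u=0\}$. It is therefore locally bi-Lipschitz, so all estimates below transfer to $(u,v)$. Put
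$$b=(\theta,c,s),\qquad q=(x,y),\qquad b\cdot t=(\theta+t/\alpha(c),\,c,\,s+t).$$
In these coordinates $U=c$, and $\Sigma$ is a smooth hypersurface transverse to the smooth flow $b\mapsto b\cdot t$.

Fix $[c_1,c_2]\subset I\Subset(0,\bar c)$, with $I$ an open interval. Let
$$N=\mathbb T\times[c_1,c_2]\times\mathbb T_T,\qquad B=\mathbb T\times I\times\mathbb T_T.$$

**Invariance.** Orbits may leave through the boundary of $N$, so in general only local invariance holds [GHS, Remark 4.1]. As usual, multiply $h$ by a cut-off, smooth in $(u,v,x,y)$ and compactly supported in $B\times\mathbb R^2$. Take it equal to $1$ near $N\times\{|q|\le q_0\}$, with $q_0$ large. Theorem 1 concerns this system. Theorem 2(a) removes the cut-off by means of KAM boundaries, as in [GHS].

**Theorem 1.** *The following hold for all small $\varepsilon>0$.*

**(A) Persistence.** *There are embeddings $F^\pm_\varepsilon:B\to B\times\mathbb R^2$, Lipschitz in $(b,\varepsilon)$, with $F_0^\pm(b)=(b,Q^\pm)$ and with invariant images $\Lambda^\pm_\varepsilon$. These have Lipschitz stable and unstable manifolds, $O(\varepsilon)$-close to the unperturbed ones on compact pieces. Each $z\in W^{s}(\Lambda_\varepsilon^\pm)$ has an asymptotic point $\pi z\in\Lambda^\pm_\varepsilon$, with the same $s$, such that*
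$$|\phi^t_\varepsilon z-\phi_\varepsilon^t\pi z|=O\big(e^{-(\lambda^\pm-C\varepsilon)|t|}\big)\qquad(t\to+\infty).$$
*The same holds on $W^u(\Lambda^\pm_\varepsilon)$ as $t\to-\infty$.*

**(B) Intersections.** *Let*
$$M(\zeta,b)=\int_{-\infty}^\infty\{X,h\}\big(b\cdot(\zeta+t),\sigma(t)\big)\,dt.$$
*Let $\bar\zeta(b)$ be a continuous branch of simple zeros of $M(\cdot,b)$ on an open subset of $\operatorname{int}N$. Let $J$ be open and relatively compact in that subset. Then $W^u(\Lambda^-_\varepsilon)$ and $W^s(\Lambda^+_\varepsilon)$ meet transversally along a locally unique three-dimensional manifold, with Lipschitz parametrization*
$$z^*_\varepsilon(b)=(b,\sigma(-\bar\zeta(b)))+O(\varepsilon),\qquad b\in J.$$
*The future and past asymptotic points $z^\pm_\varepsilon(b)=(b,Q^\pm)+O(\varepsilon)$ define bi-Lipschitz maps of $J$ onto open subsets of $\Lambda^\pm_\varepsilon$. Hence the scattering map $z_\varepsilon^+\circ(z_\varepsilon^-)^{-1}$ is a bi-Lipschitz homeomorphism between open sets.*

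**(C) Energy change.** *Put $g(t)=\{U,h\}(b\cdot t,\sigma(t-\bar\zeta(b)))$ and $g^\pm(t)=\{U,h\}(b\cdot t,Q^\pm)$. Uniformly on $J$,*
$$U(z^+_\varepsilon)-U(z^-_\varepsilon)=\varepsilon E+O(\varepsilon^2),\qquad E=\int_{-\infty}^0(g-g^-)\,dt+\int_0^\infty(g-g^+)\,dt.$$

The integrals converge exponentially, because the brackets are Lipschitz in $q$ near $Q^\pm$ and $\{X,h\}$ vanishes at $Q^\pm$.

*Transversally* means the following. The traces of the two manifolds on $x=0$ are graphs over $b$. Their difference crosses zero along the lines $\zeta\mapsto b\cdot\zeta$, with one-sided derivatives of the same sign and of size at least $\varepsilon/C$. Off $\Sigma$ this is ordinary transversality. On $\Sigma$ it implies the local uniqueness that [GHS] take as the definition.

Call a level $c$ **good** if $\alpha'(c)\ne0$ and $T/\alpha(c)$ is Diophantine. Almost every level with $\alpha'\ne0$ is good. If $\alpha$ is strictly increasing (cf. [GHS, §4.2]), good levels are dense, so a slight enlargement of $N$ makes $c_1$ and $c_2$ good. For $b\in J$ put
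$$A_\tau=\frac1\tau\int_0^\tau\big[U(\phi^t_\varepsilon z^+_\varepsilon)-U(\phi_\varepsilon^{-t}z^-_\varepsilon)\big]dt,\qquad a_\tau=\frac1\tau\int_0^\tau\!\!\int_{-t}^tg(t')\,dt'\,dt.$$

**Theorem 2.**

**(a)** *If $c_1,c_2$ are good, then $\Lambda^\pm_\varepsilon$ contains invariant tori $O(\varepsilon)$-close to these two levels. The part between them is compact and invariant for the system without cut-off, and the conclusions of Theorem 1 hold for it.*

**(b)** *For every $b\in J$ and $\tau\geq1$, we have $A_\tau=\varepsilon\big(a_\tau+O(1/\tau)\big)+O_\tau(\varepsilon^2)$.*

**(c)** *If the level of $b$ is good, then $a_\infty=\lim a_\tau$ exists. Both $\limsup_{\tau\to\infty}A_\tau$ and $\liminf_{\tau\to\infty}A_\tau$ equal $\varepsilon a_\infty+O(\varepsilon^{1+\rho})$. Here $\rho>0$ and the constants depend on the level.*

**(d)** *At a resonant level, $A_\tau$ can be bounded while $a_\tau\to-\infty$. So the formula in (c), asserted in [GHS] for all $b\in J$, needs a restriction.*

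## 3. Tools

**Theorem F** (Fenichel [Fen]; Hirsch–Pugh–Shub [HPS]; for parameters see also [DLS08]). *Let $\hat Z_\varepsilon$ be a $C^\infty$ family of vector fields on $B\times\mathbb R^2$, independent of $\varepsilon$ outside a compact set. Suppose $\hat Z_0$ generates the product of $b\mapsto b\cdot t$ with a planar flow having a saddle $Q$. Let $\ell$ be a compact arc of the stable curve with $Q$ in its interior, and let $\xi$ be signed arclength from $Q$.*

*For every finite $r\ge3$ and small $\varepsilon$ there are diffeomorphisms $G_\varepsilon$, jointly $C^r$ in the point and $\varepsilon$, equal to the identity for $\varepsilon=0$ and outside a compact set, such that:*

- *$G_\varepsilon(B\times\{Q\})$ is the maximal invariant set near $B\times\{Q\}$, and $G_\varepsilon(b,Q)\in\{b\}\times\mathbb R^2$;*
- *$G_\varepsilon(B\times\ell)$ is its local stable manifold, with stable fibres $G_\varepsilon(\{b\}\times\ell)$. Thus the flow on it has the form*
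$$\dot b=\beta(b,\varepsilon),\qquad\dot\xi=-\kappa(b,\xi,\varepsilon)\,\xi.\tag{1}$$

This is the usual theorem on persistence and stable fibres. To put it in the compact setting, close $I$ into a circle outside the support of the perturbation. The rate conditions hold for every $r$, because the derivative of $b\mapsto b\cdot t$ grows only linearly. The map $G_\varepsilon$ is any extension of the parametrization of the fibres, and long arcs $\ell$ are reached by flowing backwards.

The next theorem is used only for Theorem 2.

**Theorem M** (Moser's small twist theorem [Mos]; see also [Ort]). *There are $l$ and $\mu_0>0$ with the following property. Let $\gamma\in\mathbb R$ and $0<|\delta|\le1$. Suppose an embedding*
$$(\theta,\varrho)\mapsto(\theta+\gamma+\delta\varrho+\delta k_1(\theta,\varrho),\ \varrho+\delta k_2(\theta,\varrho))$$
*of $\mathbb T\times[0,1]$ satisfies $\|k_i\|_{C^l}\le\mu_0$. Suppose also that every essential simple closed curve meets its image (the intersection property). Then there is an invariant essential simple closed curve.*

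**Tame families.** Call a family $f_\varepsilon$ *piecewise $C^r$* if it is continuous, and is $C^r$ jointly with $\varepsilon$ on each closed side of $\Sigma$. Then $(f_\varepsilon-f_0)/\varepsilon$ is piecewise $C^{r-1}$. Piecewise $C^1$ families are locally Lipschitz.

Call a family *tame* if
$$f_\varepsilon=f_0+\varepsilon f_1(\cdot,\varepsilon),$$
with $f_0\in C^2$ and $f_1$ locally Lipschitz in all its variables. A piecewise $C^2$ family with $f_0\in C^2$ is tame. Compositions of tame families are tame, since
$$f_\varepsilon\circ k_\varepsilon=f_0\circ k_0+\varepsilon\Big[f_1(k_\varepsilon,\varepsilon)+\int_0^1Df_0(k_0+\tau\varepsilon k_1)\,k_1\,d\tau\Big].$$

## 4. Proof of Theorem 1

### Step 1. Removing the switching at $u=0$

Replace $X$ everywhere by $X^+$, altered far away so that its flow is complete. The case of $X^-$ is the same. This auxiliary system switches only on $\Sigma$. Let $Z_\varepsilon$ be its field and $\Phi^t_\varepsilon$ its flow. In the coordinates $(b,q)$, the field $Z_0$ is smooth and transverse to $\Sigma$, and $Z_\varepsilon$ is smooth on each closed side.

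**Lemma 1.** *There are homeomorphisms $\Psi_\varepsilon$, piecewise $C^\infty$ together with their inverses, such that $\Psi_\varepsilon^{-1}\Phi^t_\varepsilon\Psi_\varepsilon$ is the flow of a $C^\infty$ family $\hat Z_\varepsilon$ equal to $Z_0$ near $\Sigma$. They preserve $s$. They equal the identity for $\varepsilon=0$, on $\Sigma$, and outside a compact set.*

*Proof.* Choose $\delta>0$ so that $(t,p)\mapsto\Phi_0^tp$ embeds $[-\delta,\delta]\times\Sigma$. Let $\chi$ be smooth, supported in $(-\delta,\delta)$, and equal to $1$ near $0$. Put
$$\Psi_\varepsilon(\Phi_0^tp)=\Phi^t_{\varepsilon\chi(t)}\,p$$
on this collar, and $\Psi_\varepsilon=\mathrm{id}$ elsewhere. On the right, $\varepsilon\chi(t)$ is a frozen value of the parameter.

For $t\ge0$ the formula uses only one smooth branch of the field, and likewise for $t\le0$. So on each closed side, $\Psi_\varepsilon$ is a smooth, compactly supported, $C^1$-small perturbation of the identity that fixes the boundary. It is therefore a diffeomorphism of that side.

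Off $\Sigma$, the pulled-back field $\hat Z_\varepsilon$ is smooth. Near $\Sigma$ we have $\Psi_\varepsilon(\Phi^t_0p)=\Phi_\varepsilon^tp$, which says that $\hat Z_\varepsilon=Z_0$ there. ∎

In particular $\Psi_\varepsilon^{\pm1}$ are tame. Hence so is $(t,z)\mapsto\Phi_\varepsilon^tz$.

### Step 2. Proof of (A)

Apply Theorem F to $\hat Z_\varepsilon$ and $Q^+$. Take $\ell$ to extend slightly beyond $\sigma(0)$, so that it meets $x=0$ only there. Put
$$K_\varepsilon=\Psi_\varepsilon G_\varepsilon,\qquad F^+_\varepsilon(b)=K_\varepsilon(b,Q^+),\qquad W=K_\varepsilon(B\times\ell),\qquad \pi K_\varepsilon(b,q)=K_\varepsilon(b,Q^+).$$
The families $K_\varepsilon^{\pm1}$, $F_\varepsilon^+$ and $\pi$ are tame. By (1), $\Lambda^+_\varepsilon=F_\varepsilon^+(B)$ is invariant, and $\pi$ commutes with the flow on $W$.

We have $\kappa(b,\xi,0)>0$ and $\kappa(b,0,0)=\lambda^+$. So $\kappa\ge\kappa_0>0$ for small $\varepsilon$. Hence $W$ is forward invariant and $|\xi(t)|\le Ce^{-\kappa_0t}$. Along orbits it follows that $\kappa\ge\lambda^+-C\varepsilon-Ce^{-\kappa_0t}$. Integrating, and using that $K_\varepsilon$ is Lipschitz, we get
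$$|\Phi_\varepsilon^tz-\Phi_\varepsilon^t\pi z|\le C|\xi(t)|\le Ce^{-(\lambda^+-C\varepsilon)t}\qquad(z\in W,\ t\ge0).$$
Since $\dot s=1$, the points $z$ and $\pi z$ have the same $s$.

The functions $f=U,X^+$ are smooth in $(b,q)$ and constant on $\{b\}\times\ell$. Also $f\circ K_\varepsilon-f$ is $\varepsilon$ times a Lipschitz function. So for these two functions we gain a factor $\varepsilon$:
$$|f(\Phi_\varepsilon^tz)-f(\Phi_\varepsilon^t\pi z)|\le C\varepsilon e^{-\kappa_0t}\qquad(z\in W,\ t\ge0).\tag{2}$$

Near $B\times\{\sigma(0)\}$, the set $W$ is given by $X^+(G_\varepsilon^{-1}\Psi_\varepsilon^{-1}z)=X(Q^+)$. This equation is piecewise $C^r$, and for $x=\varepsilon=0$ it reads $y^2=y_h^2$. Solve it for $y$ on each side of $\Sigma$ by the implicit function theorem. The two solutions agree on $\Sigma$ by uniqueness. So $W\cap\{x=0\}$ is a piecewise $C^r$ graph
$$p_\varepsilon^+(b)=(b,0,y^+(b,\varepsilon)),\qquad y^+(b,0)=y_h.$$

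On this graph $\dot x>0$. Hence $W\cap\{x\ge0\}$ is forward invariant and consists of orbits of the true system. It is the local stable manifold of $\Lambda_\varepsilon^+$. Extend it by the backward flow, and extend $\pi$ by $\pi\phi_\varepsilon^t=\phi_\varepsilon^t\pi$.

The other three manifolds are obtained by using $X^-$, reversing time, or both. Let $p^-_\varepsilon(b)=(b,0,y^-(b,\varepsilon))$ be the trace of $W^u(\Lambda^-_\varepsilon)$. For $\zeta$ in a bounded interval, put
$$w_\varepsilon^\pm(b,\zeta)=\phi_\varepsilon^{-\zeta}\,p^\pm_\varepsilon(b\cdot\zeta),\qquad \bar w_\varepsilon^\pm(b,\zeta)=\phi_\varepsilon^{-\zeta}\,\pi p^\pm_\varepsilon(b\cdot\zeta)\in\Lambda_\varepsilon^\pm.$$
Thus $\bar w^\pm_\varepsilon$ is the asymptotic point of $w^\pm_\varepsilon$. It is a composition of tame families, so

$$\bar w^\pm_\varepsilon\ \text{ is tame, with }\ \bar w_0^\pm(b,\zeta)=(b,Q^\pm).\tag{3}$$

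The definition of $w^\pm_\varepsilon$ uses one auxiliary flow for $\zeta\ge0$ and the other for $\zeta\le0$. So $w^\pm_\varepsilon$ is Lipschitz in $(b,\zeta,\varepsilon)$, with $w_0^\pm=(b,\sigma(-\zeta))$. This gives $O(\varepsilon)$-closeness beyond $x=0$ as well, and proves (A).

### Step 3. One limit

**Lemma 2.** *Let $f=U$ or $f=X$, and let $\zeta_\varepsilon\to\zeta$ as $\varepsilon\to0$. Evaluate $w_\varepsilon^\pm$ and $\bar w_\varepsilon^\pm$ at $(b,\zeta_\varepsilon)$. Then*
$$\lim_{\varepsilon\to0}\frac{f(\bar w^\pm_\varepsilon)-f(w^\pm_\varepsilon)}\varepsilon=\int_0^{\pm\infty}\big[\{f,h\}(b\cdot t,\sigma(t-\zeta))-\{f,h\}(b\cdot t,Q^\pm)\big]dt.$$

*Proof.* Take the sign $+$. The function $f$ is continuous, and $\dot f=\varepsilon\{f,h\}$ between crossings. By (2), for large $\tau$ the quotient equals
$$\int_0^\tau\big[\{f,h\}(\phi^t_\varepsilon w^+_\varepsilon)-\{f,h\}(\phi^t_\varepsilon\bar w^+_\varepsilon)\big]dt+O(e^{-\kappa_0\tau}),$$
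uniformly in $\varepsilon$. On $[0,\tau]$ both orbits converge to unperturbed orbits, which meet the switching surfaces finitely often. Off those surfaces $\{f,h\}$ is continuous, and it is bounded. Let $\varepsilon\to0$ by dominated convergence, and then let $\tau\to\infty$. ∎

### Step 4. Proof of (B)

The splitting function
$$D(b,\varepsilon)=X(p^-_\varepsilon)-X(p_\varepsilon^+)=\tfrac12(y^-+y^+)(y^--y^+)$$
is piecewise $C^3$. It vanishes exactly where the two traces meet, and $D(b,0)=0$.

The saddles are critical points of $X$ on the same level, so $X(\pi p^+_\varepsilon)-X(\pi p^-_\varepsilon)=O(\varepsilon^2)$. Lemma 2, with $f=X$ and $\zeta_\varepsilon=0$, therefore gives $\partial_\varepsilon D(b,0)=M(0,b)$. Dividing by $\varepsilon$ twice, we get
$$\varepsilon^{-1}D(b\cdot\zeta,\varepsilon)=M(\zeta,b)+\varepsilon R(\zeta,b,\varepsilon),\tag{4}$$
with $M$ and $R$ locally Lipschitz.

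Moreover, $\partial_\zeta M$ exists and is continuous in $(\zeta,b)$. To see this, write $M=\int\{X,h\}(b\cdot t,\sigma(t-\zeta))\,dt$, split the integral at $t=\zeta$, and apply Leibniz's rule. Only $q$-derivatives of $\{X^\pm,h\}$ occur, and $\dot\sigma$ decays exponentially.

By compactness, there are $m,\delta>0$ such that $|\partial_\zeta M|\ge m$ for $|\zeta-\bar\zeta(b)|\le\delta$ and $b$ near $\bar J$. For small $\varepsilon$, the function (4) changes sign on this interval. Its difference quotients in $\zeta$ have constant sign and modulus at least $m/2$. So it has exactly one zero $\zeta^*(b,\varepsilon)$ there. This zero is Lipschitz in $(b,\varepsilon)$ because (4) is, and $\zeta^*(b,0)=\bar\zeta(b)$. This proves transversality and local uniqueness.

Put
$$z_\varepsilon^*(b)=w^+_\varepsilon(b,\zeta^*)=w^-_\varepsilon(b,\zeta^*),\qquad z^\pm_\varepsilon(b)=\bar w_\varepsilon^\pm(b,\zeta^*).$$
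The leading term in (3) does not depend on $\zeta$, so substituting the Lipschitz function $\zeta^*$ leaves $z^\pm_\varepsilon$ tame. Hence
$$(F^\pm_\varepsilon)^{-1}z_\varepsilon^\pm(b)=b+\varepsilon L^\pm(b,\varepsilon),$$
with $L^\pm$ Lipschitz. For small $\varepsilon$, such a map is bi-Lipschitz onto an open set. In particular $z^*_\varepsilon$ is injective, since it determines $z_\varepsilon^\pm$. This proves (B).

### Step 5. Proof of (C)

By tameness, $\varepsilon^{-1}[U(z_\varepsilon^+)-U(z^-_\varepsilon)]$ is Lipschitz in $(b,\varepsilon)$. Add and subtract $U(z_\varepsilon^*)$ and apply Lemma 2 with $f=U$. This shows that its value at $\varepsilon=0$ is $E$. So it equals $E+O(\varepsilon)$. ∎

## 5. Proof of Theorem 2

On either manifold $\Lambda^\pm_\varepsilon$ use the coordinate $b$ given by $F_\varepsilon^\pm$. The flow is $\dot b=\beta(b,\varepsilon)$, and it is as smooth as we wish if $r$ is large. Write $\omega=1/\alpha$. In this section a bar over a function denotes its mean over $(\theta,s)$.

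**Lemma 3.** *Let $c_0$ be good. There is a separating invariant torus within $O(\varepsilon)$ of the level $c_0$. There is also a Lipschitz function $\psi(\theta,s)$ such that every orbit starting at $c=c_0+O(\varepsilon)$ satisfies, uniformly in $t\in\mathbb R$,*
$$\dot\theta=\omega(c_0)+O(\varepsilon),\qquad U=\mathrm{const}+\varepsilon\psi(\theta,s)+O(\varepsilon^{4/3}).\tag{5}$$

*Proof. Intersection property.* On each side of $\Sigma$, the form $\Omega=du\wedge dv+dx\wedge dy+dH_\varepsilon\wedge ds$ is closed and has the vector field in its kernel. Its two restrictions to $\Sigma$ agree, since $H_\varepsilon$ is continuous. So near $\Sigma$, the form $\Psi_\varepsilon^*\Omega$ is the pull-back of $\Omega|_\Sigma$ by $\Phi_0^tp\mapsto p$. It is therefore smooth and invariant under $\hat Z_\varepsilon$.

Consequently the time-$T$ map of $\beta$ on $\{s=0\}$ preserves an area form close to $\alpha(c)\,d\theta\wedge dc$. It also preserves the circles near the ends of $I$, where $h=0$. Hence it has the intersection property.

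*Averaging.* Put $c=c_0+\varepsilon\eta$ with $\eta$ bounded. Write $\omega_0=\omega(c_0)$ and $\omega_1=\omega'(c_0)\neq0$. Then
$$\dot\eta=f_0(\theta,s)+\varepsilon f_1(\theta,\eta,s)+O(\varepsilon^2),\qquad\dot\theta=\omega_0+\varepsilon\big(\omega_1\eta+f_2(\theta,s)\big)+O(\varepsilon^2).$$
Let $\partial=\omega_0\partial_\theta+\partial_s$. By the Diophantine condition, Fourier series solve $\partial\psi_i=f_i-\bar f_i$ with a fixed finite loss of derivatives.

First replace $\eta$ by $\eta-\psi_0$. The equations keep their form, with $\bar f_0$ in place of $f_0$ and with new $f_1,f_2$. The intersection property, applied to the circles $\eta=\mathrm{const}$, forces $\bar f_0=0$.

Next replace $\eta$ by $\eta-\varepsilon\psi_1$ and $\theta$ by $\theta-\varepsilon\psi_2$. This replaces $f_1,f_2$ by their means, and the intersection property forces $\bar f_1\equiv0$. Thus, with remainders measured in $C^l$,
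$$\dot\eta=O(\varepsilon^2),\qquad\dot\theta=\omega_0+\varepsilon(\omega_1\eta+\bar f_2)+O(\varepsilon^2).$$

*Confinement.* Consider a window $\eta=\eta_0+\varepsilon^{1/3}\varrho$, with $0\le\varrho\le1$. There the time-$T$ map has the form in Theorem M, with $\delta=T\omega_1\varepsilon^{4/3}$ and $k_i=O(\varepsilon^{1/3})$. So every window contains an invariant curve, whose orbit is an invariant torus. Hence $\eta$ varies by $O(\varepsilon^{1/3})$ for all time.

Finally, $U\circ F_\varepsilon^\pm=c+\varepsilon L(b,\varepsilon)$ with $L$ Lipschitz. This gives (5), with $\psi=\psi_0+L(\theta,c_0,s,0)$. ∎

**Proof of (a).** Apply Lemma 3 at $c_1$ and $c_2$. Orbits between the two tori stay within $O(\varepsilon)$ of $N\times\{Q^\pm\}$. Since $K_\varepsilon=\mathrm{id}+O(\varepsilon)$, forward orbits in their local stable fibres stay where the cut-off equals $1$. So do backward orbits in their local unstable fibres. The points $z^\pm_\varepsilon$ lie between the tori, because $\bar J\subset\operatorname{int}N$. ∎

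**Proof of (b).** By tameness,
$$d_\varepsilon(t)=\varepsilon^{-1}\big[U(\phi^t_\varepsilon z_\varepsilon^+)-U(\phi_\varepsilon^{-t}z_\varepsilon^-)\big]$$
is Lipschitz in $\varepsilon$ for bounded $t$. By (C) and dominated convergence,
$$d_0(t)=E+\int_0^tg^++\int_{-t}^0g^-.$$
This differs from $\int_{-t}^tg$ by the exponentially small tails of the integrals defining $E$. Now average over $[0,\tau]$. ∎

**Proof of (c).** Let $b^\pm(t)$ be the coordinate of $\phi^t_\varepsilon z_\varepsilon^\pm$, so that $b^\pm(0)=b+O(\varepsilon)$. Let $\psi^\pm$ be given by Lemma 3. By (5) and (C), uniformly in $t$,
$$d_\varepsilon(t)=E+\big[\psi^+(b^+(t))-\psi^+(b)\big]-\big[\psi^-(b^-(-t))-\psi^-(b)\big]+O(\varepsilon^{1/3}).\tag{6}$$
By continuity at each fixed $t$, this also holds for $\varepsilon=0$.

Mollify $\psi=\psi^\pm$ at scale $\mu$, so that $\psi_\mu=\psi+O(\mu)$. Solve $\partial\Xi=\psi_\mu-\bar\psi$. Then $\|\Xi\|_{C^1}\le C\mu^{-k}$ for some fixed $k$. By (5), along the orbit
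$$\dot\Xi=\psi-\bar\psi+O(\mu+\varepsilon\mu^{-k}).$$
Since $\Xi$ is bounded, the upper and lower long-time means of $\psi$ are $\bar\psi+O(\mu+\varepsilon\mu^{-k})$.

For $\varepsilon=0$, let $\mu\to0$. By (6), the mean of $d_0$ exists, and by the proof of (b) it is $a_\infty$. For $\varepsilon>0$, take $\mu=\varepsilon^{1/(k+1)}$. Then (6) gives the claim, with $\rho=\min\{1/3,1/(k+1)\}$. ∎

**Proof of (d).** Take the rocking blocks of [GHS] without the spring:
$$V(u)=|u|-\tfrac{u^2}2,\qquad Y(x)=|x|-\tfrac{x^2}2,\qquad h=(u+x)\cos s.$$
Along $\sigma$ we have $y=e^{-|t|}$. Hence $M=-\cos(s+\zeta)$, whose zeros are simple.

The period $\alpha(c)=4\operatorname{artanh}\sqrt{2c}$ increases from $0$ to $\infty$. Choose $c$ with $\alpha(c)=2\pi$, good levels $c_1<c<c_2$, and $b=(0,c,0)$. By symmetry, the unperturbed velocity $v(t)$ has the sign of $\cos t$. So $g(t)=-v(t)\cos t$ is periodic, with mean $-m<0$. Therefore $a_\tau=-m\tau+O(1)$, while $A_\tau$ is bounded by (a). ∎

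**Remark.** The same example shows that the qualification on invariance in §2 is necessary. An orbit starting within $O(\varepsilon)$ of $(b,Q^\pm)$ loses energy $2\pi nm\varepsilon+O_n(\varepsilon^2)$ in $n$ periods, for every fixed $n$. So if $c_1$ is this resonant level, no invariant set of the system without cut-off lies within Hausdorff distance $O(\varepsilon)$ of $N\times\{Q^\pm\}$.
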